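\documentclass{article}
\usepackage{amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{The CGMY and Meixner Time Changes are Equivalent to Stable
Subordinators: A Proof by Frullani's Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Madan and Yor showed that the CGMY and Meixner processes are Brownian motions
with drift, run on clocks that are absolutely continuous with respect to one
sided stable subordinators of index $Y/2$ and $1/2$. We give a short proof. A
stable subordinator is a superposition of gamma processes, and each clock is
obtained from it by changing their rates. Frullani's integral then yields both
the absolute continuity and the characteristic function of the time changed
process. The explicit L\'{e}vy densities and the simulation by rejection of
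jumps follow, with one constant and one sign corrected.
\end{abstract}

\section{Introduction}

The CGMY process (Carr, Geman, Madan and Yor (2002)) and the Meixner process
(Schoutens and Teugels (1998)) are standard models for skewed and heavy tailed
returns. When several assets are modeled together it helps to write each return
as a Brownian motion run on an independent clock, since dependence can then be
placed in the Brownian motions. Madan and Yor (2006, 2008) found the clocks for
both processes, proved them absolutely continuous with respect to stable
subordinators, and proposed simulating them by the rejection method of
Rosi\'{n}ski (2001). Their proof first solves an integral equation for the
L\'{e}vy density of the clock, using Laplace inversion for CGMY and Bessel
hitting times for Meixner. Absolute continuity then requires a separate study of
each density near the origin.

Other routes to the representation are known. Cont and Tankov (2004, Chapter 4)
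characterize subordinated Brownian motions by complete monotonicity, and express
the CGMY clock through a parabolic cylinder function. Closest to the present
paper is the work on superpositions of gamma processes, the generalized gamma
convolutions of Thorin (see Bondesson (1992)). Brownian motion on such clocks is
studied by Grigelionis (2007), Buchmann, Kaehler, Maller and Szimayer (2017) and
Torricelli (2025). For the CGMY clock in this setting see James and Zhang (2011)
and James, Kim and Zhang (2013), and for the gamma series behind the Meixner law
see Pitman and Yor (2003). The gamma description of the two clocks, and formula
(\ref{cf}) below, belong to this literature.

What we add is the observation that the gamma description also settles absolute
continuity, through a single inequality that serves both processes. We compare
the clock with the stable subordinator one gamma component at a time, where the
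Hellinger distance is an exact logarithm. This removes the need to compute the
L\'{e}vy density or to estimate it near zero or infinity. No transform is
inverted, and Hermite functions and Bessel processes enter only afterwards, as
ways of writing the answer. The componentwise comparison is in the spirit of
Kakutani (1948) and of the multiplicative quasi-invariance of the gamma process
in Tsilevich, Vershik and Yor (2000). The multipliers there have an integrable
logarithm, while ours have a square integrable one. We have not found this
argument applied to the Madan--Yor theorem.

Section 2 collects the tools and proves the one lemma we need. Section 3 treats
the CGMY process and Section 4 its simulation. Sections 5 and 6 do the same for
the Meixner process. The two corrections, in Sections 3.3 and 5.3, refer to the
preprint Madan and Yor (2006).

\section{Preliminary results on subordinators}

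We recall two standard facts and then state the lemma. All subordinators have
zero drift and no killing, logarithms and powers are principal unless we say
otherwise, and $W$ is a standard Brownian motion independent of the clock.

\subsection{Subordination and absolute continuity}

Let $T$ be a subordinator with L\'{e}vy density $\ell$ and let $A$ be real. Then
$X(t)=AT(t)+W(T(t))$ is a L\'{e}vy process, and conditioning on $T$ gives
\begin{equation}
E[e^{iuX(t)}]=E[e^{-\lambda T(t)}]
=\exp\left(-t\int_0^\infty(1-e^{-\lambda y})\ell(y)\,dy\right),
\qquad 2\lambda=u^2-2iAu. \label{sub}
\end{equation}
Call two processes \emph{equivalent} if their laws on paths over $[0,t]$ are
mutually absolutely continuous for every finite $t$. By Sato (1999, Theorem
33.1), two subordinators with strictly positive L\'{e}vy densities $\ell$ and
$\ell_0$ on $(0,\infty)$ are equivalent if and only if
\begin{equation}
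\int_0^\infty\left(\sqrt{\ell(y)}-\sqrt{\ell_0(y)}\right)^2dy<\infty .
\label{ac}
\end{equation}
The other conditions of that theorem hold because each process is the sum of its
jumps. Madan and Yor rely on the same criterion.

\subsection{Frullani's integral}

For complex $p,q$ with positive real parts,
\begin{equation}
\int_0^\infty\left(e^{-py}-e^{-qy}\right)\frac{dy}{y}=\log q-\log p ,
\label{fr}
\end{equation}
as one sees by integrating $1/w=\int_0^\infty e^{-wy}dy$ along the segment from
$p$ to $q$.

\subsection{Changing the rates of a stable subordinator}

Fix $c>0$ and $0<\alpha<2$. For a measurable function
$\kappa:(0,\infty)\to(0,\infty)$ put
\begin{equation}
\ell(y)=\frac{c}{y}\int_0^\infty e^{-\kappa(r)y/2}\,r^{\alpha-1}dr . \label{ell}
\end{equation}
This superposes the L\'{e}vy densities of gamma processes with rates
$\kappa(r)/2$. The choice $\kappa(r)=r^2$ gives
\begin{equation}
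\ell_0(y)=c\,2^{\alpha/2-1}\,\Gamma(\alpha/2)\,y^{-1-\alpha/2}, \label{ell0}
\end{equation}
the L\'{e}vy density of a stable subordinator $S$ of index $\alpha/2$.

\begin{lemma}
\label{lem}
Suppose that
\begin{equation}
D=\int_0^\infty\left(\log\frac{\kappa(r)}{r^2}\right)^2r^{\alpha-1}dr<\infty .
\label{D}
\end{equation}
Then $\ell$ is the L\'{e}vy density of a subordinator $T$ equivalent to $S$, and
for real $A$ the process $X(t)=AT(t)+W(T(t))$ satisfies
\begin{equation}
E[e^{iuX(t)}]=\exp\left(-tc\int_0^\infty
\log\frac{\kappa(r)+u^2-2iAu}{\kappa(r)}\;r^{\alpha-1}dr\right). \label{cf}
\end{equation}
\end{lemma}

\begin{proof}
For $p,q>0$, expand the square and use (\ref{fr}) and $\cosh x\le e^{x^2/2}$ to
get
\[
\int_0^\infty\left(e^{-py/4}-e^{-qy/4}\right)^2\frac{dy}{y}
=\log\frac{(p+q)^2}{4pq}
=2\log\cosh\left(\frac12\log\frac pq\right)
\le\frac14\left(\log\frac pq\right)^2 .
\]
For fixed $y$, the numbers $\sqrt{\ell(y)}$ and $\sqrt{\ell_0(y)}$ are the norms
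of $e^{-\kappa(r)y/4}$ and $e^{-r^2y/4}$ in $L^2(cy^{-1}r^{\alpha-1}dr)$. The
triangle inequality and Tonelli's theorem therefore give
\[
\int_0^\infty\left(\sqrt{\ell}-\sqrt{\ell_0}\right)^2dy
\le c\int_0^\infty r^{\alpha-1}dr\int_0^\infty
\left(e^{-\kappa(r)y/4}-e^{-r^2y/4}\right)^2\frac{dy}{y}
\le\frac{cD}{4}.
\]
Since $0<\ell\le2\ell_0+2(\sqrt{\ell}-\sqrt{\ell_0})^2$, we have
$\int(1\wedge y)\ell(y)dy<\infty$. So $T$ exists, and it is equivalent to $S$ by
(\ref{ac}). For (\ref{cf}), insert (\ref{ell}) in (\ref{sub}) and integrate
first in $y$, using (\ref{fr}). Fubini's theorem applies because
$|1-e^{-\lambda y}|\le(2+|\lambda|)(1\wedge y)$.
\end{proof}

In both applications $\kappa$ is bounded above and away from zero on compact
subsets of $(0,\infty)$, and
\begin{equation}
\log\frac{\kappa(r)}{r^2}=O(|\log r|)\quad(r\to0),\qquad
\log\frac{\kappa(r)}{r^2}=O(1/r)\quad(r\to\infty). \label{O}
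\end{equation}
This gives (\ref{D}), since $0<\alpha<2$.

\section{The CGMY process on a gamma mixture clock}

Let $C>0$, $G,M\ge0$ and $0<Y<2$. The CGMY process has L\'{e}vy density
$Ce^{-Mx}x^{-1-Y}$ for $x>0$ and $Ce^{-G|x|}|x|^{-1-Y}$ for $x<0$. Its
characteristic function at time $t$ is
\begin{equation}
\exp\left(tC\Gamma(-Y)\left[(M-iu)^Y-M^Y+(G+iu)^Y-G^Y\right]\right),
\label{cgmy}
\end{equation}
read as a limit when $Y=1$.

\subsection{Statement of the CGMY time change}

Put $A=(G-M)/2$ and $B=(G+M)/2$. Let $\gamma_{Y/2}$ and $\gamma_{1/2}$ be
independent gamma variables of unit scale and the indicated shapes. The Hermite
function of index $-Y$ is
\[
h_{-Y}(z)=\frac{1}{\Gamma(Y)}\int_0^\infty x^{Y-1}e^{-zx-x^2/2}dx .
\]

\begin{theorem}
\label{thmC}
The CGMY process has the law of $AT(t)+W(T(t))$, where $T$ is a subordinator
equivalent to the stable subordinator with L\'{e}vy density $Ky^{-1-Y/2}$, and
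\[
K=Ch_{-Y}(0)=\frac{C\,2^{Y/2-1}\,\Gamma(Y/2)}{\Gamma(Y)} .
\]
The L\'{e}vy density of $T$ is $Ky^{-1-Y/2}f(y)$, where $0<f\le1$ and
\begin{equation}
f(y)=e^{-(B^2-A^2)y/2}\,\frac{h_{-Y}(B\sqrt y)}{h_{-Y}(0)}
=e^{-(B^2-A^2)y/2}\,
E\left[\exp\left(-\frac{B^2y}{2}\,\frac{\gamma_{Y/2}}{\gamma_{1/2}}\right)\right].
\label{f}
\end{equation}
\end{theorem}

\subsection{Proof of the representation and the equivalence}

Take
\[
\alpha=Y,\qquad c=\frac{C}{\Gamma(Y)},\qquad \kappa(r)=(r+G)(r+M).
\]
Then $\ell_0(y)=Ky^{-1-Y/2}$. Since $\kappa(r)/r^2=(1+G/r)(1+M/r)$, the bounds
(\ref{O}) hold, and Lemma \ref{lem} provides $T$ and the equivalence.

It remains to recognize (\ref{cf}) as (\ref{cgmy}). We have
\[
\kappa(r)+u^2-2iAu=(r+M-iu)(r+G+iu),
\]
and both factors have positive real part. By (\ref{fr}) the logarithm in
(\ref{cf}) is therefore $-\int_0^\infty e^{-rx}F(x)\,dx/x$, where
\[
F(x)=e^{-(M-iu)x}-e^{-Mx}+e^{-(G+iu)x}-e^{-Gx}.
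\]
As $F$ is bounded and $F(0)=F'(0)=0$, we may integrate first in $r$. This gives
\[
E[e^{iuX(t)}]=\exp\left(tC\int_0^\infty F(x)\,x^{-1-Y}dx\right),
\]
which is the L\'{e}vy--Khintchine formula for the CGMY density, with the jumps
$x$ and $-x$ taken together. For $G,M>0$ and $Y\ne1$, two integrations by parts
turn the integral into
\[
\frac{1}{Y(Y-1)}\int_0^\infty F''(x)\,x^{1-Y}dx
=\Gamma(-Y)\left[(M-iu)^Y-M^Y+(G+iu)^Y-G^Y\right].
\]
The remaining cases follow by dominated convergence, since $F(x)=O(1\wedge x^2)$
locally uniformly in $G$ and $M$. This proves (\ref{cgmy}), drift included.

\subsection{Closed forms for the CGMY clock}

Write $\kappa(r)=r^2+2Br+B^2-A^2$ and substitute $r=x/\sqrt y$ in (\ref{ell}):
\[
\ell(y)=Cy^{-1-Y/2}\,e^{-(B^2-A^2)y/2}\,h_{-Y}(B\sqrt y).
\]
This is the first form of $f$, and $f\le1$ because $\kappa(r)\ge r^2$. The
density of $\sqrt{2\gamma_{Y/2}}$ is proportional to $x^{Y-1}e^{-x^2/2}$, so
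\[
\frac{h_{-Y}(B\sqrt y)}{h_{-Y}(0)}
=E\left[\exp\left(-B\sqrt{2y\gamma_{Y/2}}\right)\right].
\]
The Laplace transform of the stable law of index $1/2$ reads
$e^{-v}=E[\exp(-v^2/(4\gamma_{1/2}))]$ for $v\ge0$. Taking
$v=B\sqrt{2y\gamma_{Y/2}}$ gives the second form of $f$ and completes the proof
of Theorem \ref{thmC}.\ \rule{0.5em}{0.5em}

\medskip
The function $f$ is that of Madan and Yor (2006). Their constant is printed as
$C\Gamma(Y/4)\Gamma(1-Y/4)/(2\Gamma(1+Y/2))$, which at $Y=1$ is $2K$. It has to
be replaced by $K$, because rescaling $\ell$ rescales the exponent in
(\ref{sub}).

\section{Simulating CGMY by rejection of jumps}

The jump times and sizes of $S$ form a Poisson point process with intensity
$dt\,\ell_0(y)dy$. Following Rosi\'{n}ski (2001), keep each jump of size $y$
independently with probability $f(y)$, which is possible since $f\le1$. The
retained jumps form a Poisson point process with intensity $dt\,\ell(y)dy$, so
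their running sum has the law of $T$. With $Z$ an independent standard normal
variable, $AT(t)+\sqrt{T(t)}\,Z$ has the CGMY law at time $t$.

\section{The Meixner process on a gamma mixture clock}

Let $a>0$, $|b|<\pi$ and $\delta>0$. The Meixner process has L\'{e}vy density
$\delta e^{bx/a}/(x\sinh(\pi x/a))$. Its characteristic function at time $t$ is
\begin{equation}
\left(\frac{\cos(b/2)}{\cosh((au-ib)/2)}\right)^{2\delta t}, \label{meix}
\end{equation}
where the power uses the logarithm that is continuous in $u$ and vanishes at
$u=0$.

\subsection{Statement of the Meixner time change}

Now put $A=b/a$, and let $R$ be a three dimensional Bessel process started at
zero.

\begin{theorem}
\label{thmM}
The Meixner process has the law of $AT(t)+W(T(t))$, where $T$ is a subordinator
equivalent to the stable subordinator with L\'{e}vy density
$\delta a/\sqrt{2\pi y^3}$. The L\'{e}vy density of $T$ is
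$\delta a\,g(y)/\sqrt{2\pi y^3}$, where $g(y)=e^{A^2y/2}\vartheta(y)$ and
\begin{equation}
\vartheta(y)=\sum_{n\in\mathbb Z}(-1)^ne^{-n^2a^2/(2y)}
=P\left(\max_{t\le1}R_t\ge\frac{\pi\sqrt y}{a}\right). \label{theta}
\end{equation}
Moreover $0<g\le(1-b^2/\pi^2)^{-1/2}$.
\end{theorem}

\subsection{Proof of the representation and the equivalence}

Let $s_n=(2n+1)\pi/a$ for $n\ge0$. We round $r$ to the nearest $s_n$, taking
\[
\alpha=1,\qquad c=\frac{\delta a}{\pi},\qquad
\kappa(r)=s_n^2-A^2\quad\text{for }s_n-\frac{\pi}{a}<r\le s_n+\frac{\pi}{a}.
\]
Then $\ell_0(y)=\delta a/\sqrt{2\pi y^3}$. Since $\kappa\ge s_0^2-A^2>0$ and
$\kappa(r)=r^2+O(r+1)$, the bounds (\ref{O}) hold, and Lemma \ref{lem} provides
$T$ and the equivalence.

Each interval of constancy of $\kappa$ has mass $2\delta$ under $c\,dr$, so
(\ref{cf}) reads
\[
E[e^{iuX(t)}]=\exp\left(-2\delta t\sum_{n\ge0}
\log\frac{s_n^2-(A+iu)^2}{s_n^2-A^2}\right).
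\]
The sum is continuous in $u$ and vanishes at $u=0$. By Euler's product
$\cos(az/2)=\prod_{n\ge0}(1-z^2/s_n^2)$, it is a logarithm of
\[
\frac{\cos((b+iau)/2)}{\cos(b/2)}=\frac{\cosh((au-ib)/2)}{\cos(b/2)} .
\]
This proves (\ref{meix}).

\subsection{Closed forms for the Meixner clock}

Dividing (\ref{ell}) by (\ref{ell0}) gives
\begin{equation}
g(y)=\frac{2\sqrt{2\pi y}}{a}\sum_{n\ge0}e^{-(s_n^2-A^2)y/2}. \label{g}
\end{equation}
Poisson summation applied to $x\mapsto e^{i\pi x-x^2a^2/(2y)}$ shows that the
series in (\ref{theta}) equals
$(2\sqrt{2\pi y}/a)\sum_{n\ge0}e^{-s_n^2y/2}$. Hence
$g(y)=e^{A^2y/2}\vartheta(y)$. The second form of $\vartheta$ is the classical
formula
\[
P\left(\max_{t\le1}R_t\ge x\right)=\sum_{n\in\mathbb Z}(-1)^ne^{-n^2\pi^2/(2x^2)},
\qquad x>0,
\]
for which see Biane, Pitman and Yor (2001). Finally, let $\eta=1-b^2/\pi^2$. Then
$s_n^2-A^2\ge\eta s_n^2$, so (\ref{g}) gives
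$g(y)\le\eta^{-1/2}\vartheta(\eta y)\le\eta^{-1/2}$. This completes the proof of
Theorem \ref{thmM}.\ \rule{0.5em}{0.5em}

\medskip
Madan and Yor (2006) print $e^{-A^2y/2}$ in place of $e^{A^2y/2}$. The mean shows
that the positive sign is the right one. By (\ref{meix}) we must have
$E[X(1)]=\delta a\tan(b/2)$, and our clock gives
$A\sum_{n\ge0}4\delta/(s_n^2-A^2)$, which is this number. The negative sign would
give $A\sum_{n\ge0}4\delta/(s_n^2+A^2)=\delta a\tanh(b/2)$.

\section{Simulating the Meixner process by rejection of jumps}

When $b=0$ we have $g\le1$, and the procedure of Section 4 applies with $g$ in
place of $f$. When $b\ne0$, the alternating series gives
$g(y)\ge e^{A^2y/2}(1-2e^{-a^2/(2y)})>1$ for small $y$, so $g$ is not itself an
acceptance probability. It suffices to run the stable subordinator faster. Let
$m=(1-b^2/\pi^2)^{-1/2}$. The process $S(mt)$ is again stable of index $1/2$,
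with L\'{e}vy density $m\ell_0$. Keep each of its jumps, of size $y$,
independently with probability $g(y)/m$, which is at most one by Theorem
\ref{thmM}. The retained jumps have intensity $dt\,\ell(y)dy$, so their running
sum has the law of $T$, and $(b/a)T(t)+\sqrt{T(t)}\,Z$ has the Meixner law at
time $t$.

\end{document}
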